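\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\newcommand{\KR}[1]{\Vert #1\Vert_{KR}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Sign intermixing: short proofs]{Sign intermixing for Bessel sequences and frames: short proofs of the Nikolski--Volberg theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikolski and Volberg found the critical summability exponents for the Kantorovich--Rubinstein norms of Bessel sequences and frames on a cube, and an Orlicz-type estimate on general compact spaces. We prove their three main theorems by elementary inequalities for sums. H\"older's inequality replaces Schatten classes, a truncation replaces Orlicz interpolation, and the triangle inequality replaces $2$-nuclear approximation numbers.
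\end{abstract}
\maketitle

\section{What this note does}

Let $(u_k)$ be a frame in a real $L^2$ space over a continuous measure. By \cite{NV1}, both series $\sum_k u_k^{\pm}(x)^2$ diverge almost everywhere. In \cite{NV}, Nikolski and Volberg measured how closely the two signs of a single $u_k$ are mixed, using the cost $\KR{u_k}$ of transporting $u_k^+$ to $u_k^-$. On the $d$-dimensional cube they found two critical exponents: $\max(2,d)$ for the slowest decay among Bessel sequences, and $2d/(d+2)$ for the fastest decay among frames. Nikolski \cite{N} later extended this study to spaces of homogeneous type.

The main results of \cite{NV} are its Theorems 3.1, 3.2 and 6.1. We prove all three in full and keep their numbers. Each has one substantial step, which we treat as follows.
\begin{itemize}
\item The upper bounds of Theorem 3.1 come in \cite{NV} from an integration operator, a Fourier multiplier and Schatten classes. Here they follow from the Haar basis by H\"older's inequality (Lemma 1).
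\item Theorem 3.2(1) rests in \cite{NV} on the Gustavsson--Peetre interpolation theorem \cite{GP}. Here we cut one sum in two.
\item Theorem 6.1(2) is proved in \cite{NV}, on a plan due to E.~Gluskin, by two opposite estimates of the $2$-nuclear approximation numbers of a Lipschitz embedding. Here it follows from the sine system by the triangle inequality (Lemma 2).
\end{itemize}
Thus the two examples that show the sharpness of Theorems 3.1 and 6.1 each prove the other theorem.

The estimates for the Haar and sine systems, the bound $\KR u\le\Vert T^*u\Vert_2$ and the proof of Theorem 3.2(2) are taken from \cite{NV}; we include their proofs. Gluskin's argument already tests a frame on orthonormal Lipschitz functions. Summing against a doubly substochastic matrix is classical \cite{HLP}, and truncating at the level being estimated is Marcinkiewicz's device. Lemmas 1 and 2 have Hilbert space relatives in Theorems A and B of Hu, Khoi and Zhu \cite{HKZ}, and the weighted sum in Lemma 2 has the same form as the one in their Theorem B. We know \cite{N} only from its abstract, so our comparison of proofs is with \cite{NV}.

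\medskip
The remaining sections are:

2. Definitions and comments

3. Statements for arbitrary Bessel sequences

4. Proofs

5. Further comments

6. The fastest decay for frames and bases

\section{Definitions and comments}

Let $(\Omega,\rho)$ be a compact metric space with a Borel probability measure $m$ without point masses. Write $L^2=L^2_{\mathbb R}(\Omega,m)$, let $U$ be its closed unit ball, and let $L^2_0$ be the subspace of functions of mean zero. Fix $x_0\in\Omega$, denote by $\Lip(f)$ the Lipschitz constant of $f$, and put
\[
\Lip_1=\{f:\Lip(f)\le1,\ f(x_0)=0\},\qquad
\KR u=\sup_{f\in\Lip_1}|(u,f)|\quad(u\in L^2).
\]
For $u\in L^2_0$ this is the transport cost of Section 1, by Kantorovich--Rubinstein duality \cite[Ch.~VIII, \S4]{KA}. Like the proofs in \cite{NV}, ours use only this dual formula. Since $u\in L^2_0$ annihilates constants,
\begin{equation}\label{dual}
|(u,f)|\le\KR u\,\Lip(f)\qquad(u\in L^2_0,\ f\text{ Lipschitz}).
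\end{equation}
For other conventions on the mean, see 5.II.

A sequence $(u_k)$ is \emph{Bessel with bound} $B>0$ if
\[
\sum_k(u_k,f)^2\le B^2\Vert f\Vert_2^2\qquad(f\in L^2).
\]
Taking $f=u_k$ gives $\Vert u_k\Vert_2\le B$. For a sequence in $L^2_0$ it is enough to test $f\in L^2_0$. A \emph{frame} in $L^2_0$ is a Bessel sequence in $L^2_0$ for which there is $A>0$ with
\begin{equation}\label{frame}
A\Vert f\Vert_2^2\le\sum_k(u_k,f)^2\qquad(f\in L^2_0).
\end{equation}
Riesz bases of $L^2_0$ are frames.

A compact operator $T$ on $L^2$ has a Schmidt decomposition
\[
T=\sum_j s_j(\cdot,z_j)y_j .
\]
Here $s_j=s_j(T)$, $j\ge0$, are its singular numbers, the sum runs over $s_j>0$, and $(z_j)$, $(y_j)$ are orthonormal.

The cube $I^d=[0,1]^d$ carries the Euclidean distance and Lebesgue measure. We set
\[
\alpha=\frac{2d}{d+2},\qquad\text{that is,}\qquad\frac1\alpha=\frac12+\frac1d .
\]

\section{Statements for arbitrary Bessel sequences}

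The first lemma says that one well mixed orthonormal basis controls all Bessel sequences.

\begin{lemma}
Let $2\le p<\infty$ and $1/\gamma=1/2+1/p$, and let $(h_j)$ be an orthonormal basis of $L^2_0$. Every Bessel sequence $(u_k)\subset L^2_0$ with bound $B$ satisfies
\[
\Big(\sum_k\KR{u_k}^p\Big)^{1/p}\le B\Big(\sum_j\KR{h_j}^\gamma\Big)^{1/\gamma}.
\]
\end{lemma}

\begin{theorem}
Let $(u_k)$ be a Bessel sequence in $L^2_0(I^d)$.

\textup{(1)} If $d=1$, then $\sum_k\KR{u_k}^2<\infty$.

\textup{(2)} If $d\ge2$, then $\sum_k\KR{u_k}^{d+\epsilon}<\infty$ for every $\epsilon>0$.

\textup{(3)} For every $d\ge1$, the orthonormal system
\[
e_n(x)=2^{d/2}\prod_{i=1}^d\sin(\pi n_ix_i),\qquad n\in\{2,4,6,\dots\}^d,
\]
satisfies $\sum_n\KR{e_n}^d=\infty$.
\end{theorem}

In the next theorem, $\varphi:[0,\infty)\to[0,\infty)$ is any function such that, for some constant $K$,
\begin{equation}\label{phi}
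\varphi(0)=0,\qquad\frac{\varphi(t)}{t^2}\le K\,\frac{\varphi(s)}{s^2}\quad(0<t\le s).
\end{equation}

\begin{theorem}
Let $T$ be a compact operator on $L^2(\Omega,m)$.

\textup{(1)} If $\Lip_1\subset T(U)$, then every Bessel sequence $(u_k)\subset L^2$ with bound $B$ satisfies
\[
\sum_k\varphi\Big(\frac{\KR{u_k}}{2B}\Big)\le\frac K3\sum_j\varphi(s_j(T)).
\]

\textup{(2)} If $\Lip_1\supset T(U)$, there is an orthonormal sequence $(u_k)_{k\ge0}$ in $L^2$ with $\KR{u_k}\ge s_k(T)$ for all $k$. Hence $\sum_kh(\KR{u_k})=\infty$ for every nondecreasing $h\ge0$ with $\sum_kh(s_k(T))=\infty$.
\end{theorem}

\noindent\textbf{Remark.} Condition \eqref{phi} covers all the functions allowed in \cite{NV}. There $\varphi$ is continuous and increasing, and
\[
\varphi^{-1}(x)=x^{1/2}r(x^{-1/2})\qquad(x>0),
\]
where $r>0$ is concave or pseudo-concave, that is, comparable to a concave function (see 5.I for a misprint in this formula). A positive concave function on $(0,\infty)$ is nondecreasing, so $r(v)\le Cr(w)$ whenever $v\le w$. Substituting $x=\varphi(t)$ gives
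\[
\varphi(t)/t^2=r\big(\varphi(t)^{-1/2}\big)^{-2}.
\]
As $\varphi(t)^{-1/2}$ decreases in $t$, the inequality in \eqref{phi} holds with $K=C^2$. Letting $t\to0$ in it gives $\varphi(0)=0$.

\section{Proofs}

\noindent\textbf{I. Proof of Lemma 1.}
Put $a_j=\KR{h_j}$ and $S=\sum_ja_j^\gamma$; we may assume $S<\infty$. Let $u\in L^2_0$ and $c_j=|(u,h_j)|$. The expansion $(u,f)=\sum_j(u,h_j)(h_j,f)$, for $f\in\Lip_1$, gives
\[
\KR u\le\sum_ja_jc_j=\sum_j(a_j^\gamma)^{\frac12}\,(c_j^2)^{\frac12-\frac1p}\,(a_j^\gamma c_j^2)^{\frac1p},
\]
where the middle factor is omitted if $p=2$. By H\"older's inequality,
\[
\KR u^p\le S^{p/2}\,\Vert u\Vert_2^{p-2}\sum_ja_j^\gamma(u,h_j)^2 .
\]
Take $u=u_k$ and sum over $k$. Since $\Vert u_k\Vert_2\le B$ and $\sum_k(u_k,h_j)^2\le B^2$, the sum is at most $B^pS^{1+p/2}=B^pS^{p/\gamma}$. \qed

\medskip
\noindent\textbf{II. Proof of Theorem 3.1.}
(1), (2). Let $(h_j)$ be the Haar basis of $L^2_0(I^d)$ (see \cite{Me}). This orthonormal basis has $2^d-1$ functions for each dyadic cube $Q\subset I^d$, all supported in $Q$. If $h$ is one of them, $x_Q\in Q$ and $f\in\Lip_1$, then
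\[
|(h,f)|=\Big|\int_Qh\,(f-f(x_Q))\,dx\Big|\le\diam(Q)\,|Q|^{1/2}=\sqrt d\,|Q|^{1/\alpha}.
\]
There are $2^{id}$ dyadic cubes of volume $2^{-id}$. Therefore
\begin{equation}\label{haar}
\sum_j\KR{h_j}^\gamma\le(2^d-1)\,d^{\gamma/2}\sum_{i\ge0}2^{id(1-\gamma/\alpha)}<\infty\qquad(\gamma>\alpha).
\end{equation}
Apply Lemma 1 with $p=2$ if $d=1$, and with $p=d+\epsilon$ if $d\ge2$. In both cases $p\ge2$ and $p>d$, so $\gamma>\alpha$ and \eqref{haar} applies.

(3) The functions $e_n$ have mean zero and $|\nabla e_n|\le2^{d/2}\pi|n|$. Hence
\begin{equation}\label{sine}
\sum_n\Lip(e_n)^{-d}\ge(2^{d/2}\pi)^{-d}\sum_n|n|^{-d}=\infty .
\end{equation}
Finally, \eqref{dual} with $u=f=e_n$ gives $\KR{e_n}\ge1/\Lip(e_n)$. \qed

\medskip
\noindent\textbf{III. Proof of Theorem 3.2.}
(1) Put $t_k=\KR{u_k}/(2B)$ and $w_{kj}=(u_k,y_j)^2/B^2$. Since $(y_j)$ is orthonormal and $(u_k)$ is Bessel,
\[
\sum_jw_{kj}\le1,\qquad\sum_kw_{kj}\le1 .
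\]
The inclusion $\Lip_1\subset T(U)$ gives $\KR{u_k}\le\Vert T^*u_k\Vert_2$. Separating the terms with $s_j\le t_k$, we get
\[
4t_k^2\le\sum_js_j^2w_{kj}\le t_k^2+\sum_{j:\,s_j>t_k}s_j^2w_{kj}.
\]
If $t_k>0$, subtract $t_k^2$, multiply by $\varphi(t_k)/t_k^2$ and use \eqref{phi}:
\[
3\varphi(t_k)\le K\sum_j\varphi(s_j)w_{kj}.
\]
This also holds if $t_k=0$. Summing over $k$ proves (1).

(2) Take $u_k=y_k$. Since $s_ky_k=Tz_k\in\Lip_1$, we have $\KR{y_k}\ge(y_k,s_ky_k)=s_k$. If $T$ has finite rank, extend $(y_k)$ to an infinite orthonormal sequence in any way; the remaining $s_k$ vanish. \qed

\section{Further comments}

\noindent\textbf{I. The function $\varphi$.}
The arXiv version of \cite{NV} prints $r(1/x^{-1/2})$ where we have $r(x^{-1/2})$. The intended formula is fixed by the example in \cite[5.II]{NV}, in which $r(t)=t^{1-2/p}$ corresponds to $\varphi(t)=t^p$. These powers, for $p\ge2$, satisfy \eqref{phi} with $K=1$. So under the hypothesis of Theorem 3.2(1), $(s_j(T))\in l^p$ implies $(\KR{u_k})\in l^{\max(p,2)}$ for every $p>0$. This gives the summability assertions of the Corollary in \cite[Section 3]{NV}.

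\medskip
\noindent\textbf{II. Functions with nonzero mean.}
We stated the theorems on the cube in $L^2_0$, which is the standing convention of \cite{NV}. That paper also mentions the norm $\KR{u-\bar u}+|\bar u|$ on the whole of $L^2$, where $\bar u=(u,1)$. Theorems 3.1 and 6.1 carry over to it. Indeed, if $(u_k)$ is a Bessel sequence or a frame in $L^2$, then $(u_k-\bar u_k)$ is one in $L^2_0$ and $(\bar u_k)\in l^2$. The Haar basis is completed by the constant $1$.

The sequence in Theorem 3.2(2), here as in \cite{NV}, need not have mean zero. To obtain one that does, use the Schmidt decomposition of $PT$, where $P$ is the orthogonal projection onto $L^2_0$. The same proof gives $\KR{u_k}\ge s_k(PT)\ge s_{k+1}(T)$, because $T-PT$ has rank at most one.

\section{The fastest decay for frames and bases}

We now ask how small the norms $\KR{u_k}$ can be when $(u_k)$ is a frame.

\begin{theorem}
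Let $d\ge1$ and $\alpha=2d/(d+2)$.

\textup{(1)} There is an orthonormal basis $(u_k)$ of $L^2_0(I^d)$ with $\sum_k\KR{u_k}^{\alpha+\epsilon}<\infty$ for every $\epsilon>0$.

\textup{(2)} Every frame $(u_k)$ in $L^2_0(I^d)$, and in particular every Riesz basis, satisfies $\sum_k\KR{u_k}^\alpha=\infty$.
\end{theorem}

The proof uses a counterpart of Lemma 1, valid on every $(\Omega,\rho,m)$: one orthonormal sequence of Lipschitz functions bounds all frames from below.

\begin{lemma}
Let $0<p<\infty$ and $1/\gamma=1/2+1/p$. Let $(e_n)\subset L^2_0$ be any orthonormal sequence of Lipschitz functions, and let $(u_k)\subset L^2_0$ satisfy \eqref{frame}. Then
\[
A\Big(\sum_n\Lip(e_n)^{-p}\Big)^{\gamma/p}\le\sum_k\KR{u_k}^\gamma\,\Vert u_k\Vert_2^{2-\gamma}.
\]
\end{lemma}

\begin{proof}
By \eqref{frame} and \eqref{dual}, for each $n$,
\[
A\le\sum_k(u_k,e_n)^2\le\Lip(e_n)^\gamma\sum_k\KR{u_k}^\gamma\,|(u_k,e_n)|^{2-\gamma}.
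\]
Divide by $\Lip(e_n)^\gamma$ and take the $l^q$ norm in $n$, where $q=p/\gamma=2/(2-\gamma)>1$. The triangle inequality gives
\[
A\Big(\sum_n\Lip(e_n)^{-p}\Big)^{\gamma/p}\le\sum_k\KR{u_k}^\gamma\Big(\sum_n(u_k,e_n)^2\Big)^{(2-\gamma)/2},
\]
and the inner sum is at most $\Vert u_k\Vert_2^2$ by Bessel's inequality.
\end{proof}

\noindent\textbf{Proof of Theorem 6.1.}
Part (1) is \eqref{haar}. For (2), apply Lemma 2 to the sine system with $p=d$, so that $\gamma=\alpha$. The left side is infinite by \eqref{sine}, and the right side is at most $B^{2-\alpha}\sum_k\KR{u_k}^\alpha$. \qed

\medskip
\noindent\textbf{Remark.} The Bessel condition entered this proof only through $\sup_k\Vert u_k\Vert_2<\infty$. So (2) holds for every bounded sequence in $L^2_0(I^d)$ that satisfies the lower estimate \eqref{frame}.

\end{document}
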